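\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=black, linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
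\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[The sharp Carleson embedding theorem with operator weights]{The sharp Carleson embedding theorem with matrix and operator weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dimension-free martingale Carleson embedding theorem with operator weights, under a trace class testing condition, and we show that the trace class cannot be enlarged. For $d\times d$ matrix weights we find the best constant in the theorem of Culiuc and Treil: it equals $4d^2$ for every $d$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper gives a form of the matrix weighted Carleson embedding theorem in which the dimension does not appear, and which is valid for operator weights. The norm of the embedding is estimated by the \emph{sum of the singular values} of the operators that occur in the Carleson testing condition. The estimate is sharp for every prescribed sequence of singular values. In particular, it determines the best constant in the usual matrix theorem in every dimension.

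Matrix weighted embeddings were first obtained under extra hypotheses on the weight, see \cite{TV}, \cite{IKP}, \cite{BW}. Culiuc and Treil \cite{CT} removed these hypotheses. They proved that for any $d\times d$ matrix measure the embedding constant $A$ and the testing constant $B$, both defined below, satisfy
\begin{equation}\label{CT}
B\le A\le C(d)B,\qquad C(d)=4e^2d^2 .
\end{equation}
Their theorem is what makes the two weight theory of well localized operators work for matrix measures \cite{BCTW}. Bilinear and convex body variants were studied in \cite{PPR}, \cite{DPS}, \cite{NPST}. Kraus, Moucha and Roth \cite{KMR} lowered the constant in \eqref{CT} to $4d^2$, which for $d=1$ is the classical sharp value.

To our knowledge, $4d^2$ is the best upper bound in the literature, and the best lower bound for large $d$ comes from the unweighted case. There the optimal constant is of order $\log^2 d$, by the work of Nazarov, Pisier, Treil and Volberg \cite{NPTV}. One might therefore suspect that the power $d^2$ is produced by the proof. We show that it is not: $4d^2$ cannot be lowered for any $d$, even for the dyadic lattice on the line.

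So a better theorem has to use more information than the number $B$. This number records only the largest singular value of each testing operator, and the factor $d$ in the estimate $\sqrt A\le 2d\sqrt B$ turns out to be the cost of replacing all the other singular values by the largest one.

\subsection{Setup}
\subsubsection{Atomic filtered spaces}
We work with the filtrations of \cite{CT}. Thus $(\cX,\cF)$ is a measurable space and $\cD_n$, $n\in\Z$, are at most countable measurable partitions of $\cX$, with $\cD_{n+1}$ refining $\cD_n$. Their elements are called \emph{atoms}, and $\cD$ is the family of all atoms. A set that occurs in several partitions is counted once for each of them. For $I\in\cD_n$, writing $J\subset I$ means that $J$ is a subset of $I$ taken from some $\cD_m$ with $m\ge n$. The atoms $J\subset I$ with $m=n+1$ form the family $\ch(I)$ of children of $I$.

\subsubsection{Operator-valued measures}
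Let $\cH$ be a separable Hilbert space, real or complex. For $a\in\cH$ we write $aa^*$ for the operator $e\mapsto\La e,a\Ra a$. Let $\cF_0$ consist of the measurable sets that can be covered by finitely many atoms. An \emph{operator-valued measure} is a weakly countably additive map $\bW$ from $\cF_0$ to the bounded positive semidefinite operators on $\cH$. An example is $\dd\bW=W\dd x$, where $W$ is a locally bounded operator weight on $\R$.

For a simple function $f=\sum_j\1_{E_j}e_j$, with finitely many disjoint $E_j\in\cF_0$, put
\[
\|f\|_{L^2(\bW)}^2=\sum_j\La\bW(E_j)e_j,e_j\Ra,\qquad \int_I\dd\bW f=\sum_j\bW(E_j\cap I)e_j .
\]
The space $L^2(\bW)$ is the completion of the simple functions modulo those of norm zero. If $\dim\cH<\infty$, this is the usual weighted space. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Bigl|\Bigl\La\int_I\dd\bW f,e\Bigr\Ra\Bigr|\le\|f\1_I\|_{L^2(\bW)}\La\bW(I)e,e\Ra^{1/2},\qquad e\in\cH,
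\end{equation}
so the integral over $I$ extends continuously to $L^2(\bW)$.

\subsubsection{Testing numbers}
Given bounded operators $A_I\ge0$, $I\in\cD$, let $A\in[0,\infty]$ be the best constant in the embedding
\begin{equation}\label{emb}
\sum_{I\in\cD}\Bigl\|A_I^{1/2}\int_I\dd\bW f\Bigr\|^2\le A\|f\|^2_{L^2(\bW)},\qquad f\in L^2(\bW).
\end{equation}
Let $B$ be the best constant in the Carleson condition
\begin{equation}\label{carl}
M(I):=\sum_{J\subset I}\bW(J)A_J\bW(J)\le B\,\bW(I),\qquad I\in\cD,
\end{equation}
where $M(I)$ is understood as a quadratic form with values in $[0,\infty]$.

Condition \eqref{carl} bounds the norms of the \emph{testing operators}
\[
\1_Ie\mapsto\bigl(A_J^{1/2}\bW(J)e\bigr)_{J\subset I},
\]
which act on the subspaces $\{\1_Ie:e\in\cH\}$ of $L^2(\bW)$. We will use all their singular values $s_1(I)\ge s_2(I)\ge\dots$, defined by
\begin{equation}\label{sk}
s_k(I)^2=\sup_{\substack{V\subset\cH\\ \dim V=k}}\ \inf_{0\ne e\in V}\frac{\La M(I)e,e\Ra}{\La\bW(I)e,e\Ra}.
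\end{equation}
The numerator vanishes whenever the denominator does. We set $0/0=0$, and $s_k(I)=0$ for $k>\dim\cH$.

If $\dim\cH<\infty$ and $M(I)$ is finite, then by the Courant--Fischer principle the numbers $s_k(I)^2$ are the eigenvalues of
\begin{equation}\label{T}
T_I=\bW(I)^{-1/2}M(I)\bW(I)^{-1/2}.
\end{equation}
Here and below, the inverse of a singular matrix is its Moore--Penrose inverse. Finally, put
\[
\tau_p=\sup_{I\in\cD}\bigl\|(s_k(I))_{k\ge1}\bigr\|_{\ell^p},\qquad 1\le p\le\infty .
\]
Then $\tau_\infty=\sqrt B$, and $\tau_1<\infty$ means that the testing operators are uniformly of trace class.

\subsection{Main results}

\begin{thm}\label{t:main}
Let $\bW$ be an operator-valued measure and let $A_I\ge 0$, $I\in\cD$, be bounded operators on $\cH$.
\begin{enumerate}
\item Whatever the dimension of $\cH$,
\[
\tau_\infty\le\sqrt A\le\min\Bigl\{\frac{\sqrt3\,\pi}{2}\,\tau_1,\ \ 2\tau_1+3\tau_3\Bigr\}.
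\]
\item If $s_k(I)\le\beta_k$ for all $k$ and $I$, then $\sqrt A\le2\sum_k\beta_k$.
\item If $s_{d+1}(I)=0$ for all $I$, in particular if $\dim\cH=d$, then $\sqrt A\le2\sqrt d\,\tau_2$.
\end{enumerate}
\end{thm}

The bound $A\le4d^2B$ of \cite{KMR} is the case $\beta_1=\dots=\beta_d=\sqrt B$ of (ii). It also follows from (iii), since $\tau_2^2\le dB$. The gain over that bound can be arbitrarily large. For example, if $s_k(I)\le k^{-2}$, then $A\le\pi^4/9$ in every dimension, finite or not.

The next theorem shows that (ii) is exact for every sequence $(\beta_k)$.

\begin{thm}\label{t:sharp}
Let $\cD$ be the standard dyadic lattice on $\R$.
\begin{enumerate}
\item Let $\beta_1\ge\dots\ge\beta_d>0$ and $\varepsilon>0$. There are a real $d\times d$ matrix weight $W$, which is a dyadic step function, and real matrices $A_I\ge0$ of rank at most one, finitely many of them nonzero, such that
\[
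s_k(I)\le\beta_k\quad(1\le k\le d,\ I\in\cD),\qquad \sqrt A\ge2\sum_{k=1}^d\beta_k-\varepsilon .
\]
\item Let $\beta_1\ge\beta_2\ge\dots>0$ and $\sum_k\beta_k=\infty$. There are a locally bounded weight $W$ with values in the operators on $\ell^2$, and operators $A_I\ge0$, such that $s_k(I)\le\beta_k$ for all $k$ and $I$, while $A=\infty$.
\end{enumerate}
\end{thm}

Thus, for a nonincreasing sequence $(\beta_k)$, the bounds $s_k(I)\le\beta_k$ guarantee the embedding if and only if $\sum_k\beta_k<\infty$. In particular, in infinite dimensions $\tau_p<\infty$ is not sufficient for any $p>1$. In finite dimensions we obtain the following.

\begin{cor}\label{c:best}
Let $K_p(d)$ be the least constant such that $\sqrt A\le K_p(d)\tau_p$ for all filtrations, all $d\times d$ matrix measures and all $A_I\ge0$. Then
\begin{align*}
K_p(d)&=2d^{1-1/p} &&\text{for }2\le p\le\infty,\\
2d^{1-1/p}\le K_p(d)&\le2d^{1-1/p}+3 &&\text{for }1\le p<2 .
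\end{align*}
In particular, the best constant in \eqref{CT} is $C(d)=K_\infty(d)^2=4d^2$.
\end{cor}

\begin{proof}
Theorem \ref{t:sharp}(i) with all $\beta_k=1$ gives examples with $\tau_p\le d^{1/p}$ and $\sqrt A\ge2d-\varepsilon$. This proves the lower bounds. For $p\ge2$, use Theorem \ref{t:main}(iii) and $\tau_2\le d^{1/2-1/p}\tau_p$. For $p<2$, use Theorem \ref{t:main}(i) together with $\tau_1\le d^{1-1/p}\tau_p$ and $\tau_3\le\tau_p$.
\end{proof}

The same examples, with $d\to\infty$, show that the coefficient $2$ in $2\tau_1+3\tau_3$ cannot be reduced, whatever constant replaces $3$. We do not determine the best absolute constant $K$ in $\sqrt A\le K\tau_1$. The results above give $2\le K\le\sqrt3\,\pi/2<2.73$.

\subsection*{Credits}
The Bellman function used below and the resulting estimate \eqref{Gbound} are due to Culiuc and Treil \cite{CT}, who credit F.~Nazarov and \cite{NPTV} with the idea of introducing a parameter. The use of sharp Bernstein-type inequalities in this problem comes from \cite{KMR}. Lemma \ref{l:major} is a case of S.~Bernstein's classical majorant theorem, see \cite{dB}, and Lemma \ref{l:quad} adapts the interpolation formula behind Bernstein's inequality, see \cite[Chapter 11]{Boas}.

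The form of our results was suggested by control theory. There the $H^\infty$ norm of a strictly proper stable transfer function is known to be at most twice the sum of its Hankel singular values \cite{Enns}, \cite{Glover}. Cauchy-type matrices solving a pair of Lyapunov equations, as in Lemma \ref{l:matrix}, are familiar from balanced realizations \cite{Ober}. No result from control theory is used in the proofs.

\section{Proof of the upper estimates}

\subsection{Preliminary reductions}
Applying \eqref{emb} to $f=\1_Ie$ gives $B\le A$, which is the left inequality in Theorem \ref{t:main}(i). For each of the upper estimates we may assume that its right side is finite.

It is enough to bound the part of the sum in \eqref{emb} taken over a finite set $\cS\subset\cD$, for a simple function $f$ with $\|f\|_{L^2(\bW)}\le1$. Fix such $\cS$ and $f$, and write
\[
x_I=\int_I\dd\bW f,\qquad X=\Bigl(\sum_{I\in\cS}\|A_I^{1/2}x_I\|^2\Bigr)^{1/2}.
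\]
We make two changes in the data. Neither alters $X$ or $\|f\|_{L^2(\bW)}$, and neither increases any $s_k(I)$. The letters $\tau_p$ will keep their original values, and they serve as upper bounds for the new data.

\subsubsection{Operators of rank one}
For $I\in\cS$ choose a unit vector $y_I$ with $\La A_I^{1/2}x_I,y_I\Ra=\|A_I^{1/2}x_I\|$, and let $a_I=A_I^{1/2}y_I$. For $I\notin\cS$ let $a_I=0$. Then $a_Ia_I^*\le A_I$ and
\[
X^2=\sum_{I\in\cS}|\La x_I,a_I\Ra|^2 .
\]
Replace each $A_I$ by $a_Ia_I^*$. This can only decrease the forms $M(I)$.

\subsubsection{Finite dimension}
Let $\cH_0$ be the finite-dimensional space spanned by the values of $f$ and the vectors $a_I$. Replace $\bW$ by its compression to $\cH_0$. This preserves the norm of $f$ and the numbers $\La x_I,a_I\Ra$. For $e\in\cH_0$ it also preserves $\La\bW(J)e,e\Ra$ and $\La\bW(J)e,a_J\Ra$, and hence the quotient in \eqref{sk}. The supremum in \eqref{sk} is now taken over fewer subspaces, so $s_k(I)$ does not increase.

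From now on $\dim\cH<\infty$, $A_I=a_Ia_I^*$, and $a_I=0$ for $I\notin\cS$.

\subsection{The Bellman functions}
For $t\in\R$ define, as in \cite{CT},
\[
U_t(I)=\bW(I)+t^2M(I),\qquad \cB_t(I)=\La U_t(I)^{-1}x_I,x_I\Ra .
\]
Since $\ker\bW(I)\subset\ker M(I)$, the matrices $U_t(I)$ and $\bW(I)$ have the same range. By \eqref{CS} this range contains $x_I$. Put
\[
G_I(t)=t\,\La\bW(I)U_t(I)^{-1}x_I,a_I\Ra .
\]
We need two facts, which are checked in Section \ref{s:verify}:
\begin{gather}
\label{range}
0\le\cB_t(I)\le\|f\1_I\|^2_{L^2(\bW)},\\
\label{key}
\cB_t(I)+|G_I(t)|^2\le\sum_{I'\in\ch(I)}\cB_t(I').
\end{gather}

\subsection{From Bellman functions to the estimates}
By \eqref{range}, the sums $\Sigma_n=\sum_{I\in\cD_n}\cB_t(I)$ lie in $[0,1]$. By \eqref{key},
\[
\sum_{I\in\cD_n}|G_I(t)|^2\le\Sigma_{n+1}-\Sigma_n .
\]
Summation in $n$ yields
\begin{equation}\label{Gbound}
\sum_{I\in\cS}|G_I(t)|^2\le1,\qquad t\in\R .
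\end{equation}

Next we locate the poles of $G_I$. For a finite sequence $\sigma=(\sigma_k)$ of positive numbers, let $\cR(\sigma)$ be the set of functions
\[
G(z)=\sum_k\frac{c_kz}{1+\sigma_k^2z^2},\qquad c_k\in\mathbb{C}.
\]
Let $\sigma(I)$ be the sequence of the nonzero numbers $s_k(I)$. With $T_I$ as in \eqref{T} and $b_I=\bW(I)^{1/2}a_I$, we have
\[
G_I(t)=t\,\bigl\La(\I+t^2T_I)^{-1}\bW(I)^{-1/2}x_I,\ b_I\bigr\Ra .
\]
The inequality $\bW(I)a_Ia_I^*\bW(I)\le M(I)$ gives $b_Ib_I^*\le T_I$, so $b_I\perp\ker T_I$. Expanding in the eigenvectors of $T_I$, we find that
\[
G_I\in\cR(\sigma(I)),\qquad G_I'(0)=\La x_I,a_I\Ra .
\]
Choose numbers $\gamma_I$, $I\in\cS$, with $\sum|\gamma_I|^2=1$ and $\sum\gamma_IG_I'(0)=X$. By \eqref{Gbound},
\begin{equation}\label{dual}
X=\sum_{I\in\cS}\gamma_IG_I'(0),\qquad \sum_{I\in\cS}|\gamma_I|\,|G_I(t)|\le1\quad(t\in\R).
\end{equation}

We must therefore bound the derivative of a sum by its size on the real line. The difficulty is that the poles $\pm i/s_k(I)$ vary with $I$, so the sum may have any number of poles. Each of the following three lemmas gives a way around this.

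\begin{lm}\label{l:mult}
For every $G\in\cR(\sigma)$ there is an entire function $H$ of exponential type at most $\frac{\sqrt3\,\pi}{2}\|\sigma\|_{\ell^1}$ such that $H'(0)=G'(0)$ and $|H|\le|G|$ on $\R$.
\end{lm}

\begin{lm}\label{l:quad}
Let $0<\rho\le\tau$. There is a positive measure $\nu$ on $\R$, depending only on $\tau$ and $\rho$, such that $\nu(\R)\le2\tau+3\rho$ and
\[
|G'(0)|\le\int_\R|G|\,\dd\nu
\]
whenever $G\in\cR(\sigma)$ with $\|\sigma\|_{\ell^1}\le\tau$ and $\|\sigma\|_{\ell^3}\le\rho$.
\end{lm}

\begin{lm}\label{l:major}
Let $\beta_1,\dots,\beta_n\ge0$. If a polynomial $P$ satisfies $P(0)=0$ and
\[
|P(t)|\le\prod_{k=1}^n(1+\beta_k^2t^2),\qquad t\in\R,
\]
then $|P'(0)|\le2\sum_{k=1}^n\beta_k$.
\end{lm}

We also use Bernstein's inequality \cite[Chapter 11]{Boas}: if $F$ is entire, of exponential type at most $\Lambda$, and $|F|\le1$ on $\R$, then $|F'(0)|\le\Lambda$.

\begin{proof}[Proof of Theorem \ref{t:main}]
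If $\tau_1=0$, then all $G_I$ vanish and $X=0$. So let $\tau_1>0$.

(i) Let $H_I$ be the function that Lemma \ref{l:mult} assigns to $G_I$. The finite sum $F=\sum\gamma_IH_I$ has exponential type at most $\frac{\sqrt3\,\pi}2\tau_1$. By \eqref{dual}, $|F|\le1$ on $\R$ and $F'(0)=X$. Bernstein's inequality gives $X\le\frac{\sqrt3\,\pi}2\tau_1$.

Lemma \ref{l:quad} with $\tau=\tau_1$ and $\rho=\tau_3$, combined with \eqref{dual}, gives
\[
X\le\int_\R\sum_{I\in\cS}|\gamma_I|\,|G_I|\,\dd\nu\le\nu(\R)\le2\tau_1+3\tau_3 .
\]

(ii) Let $n=\dim\cH$ and $Q_I(z)=\prod_{k=1}^n(1+s_k(I)^2z^2)$. Then $P=\sum\gamma_IQ_IG_I$ is a polynomial. By \eqref{dual},
\[
P(0)=0,\qquad P'(0)=X,\qquad |P(t)|\le\max_{I\in\cS}Q_I(t)\quad(t\in\R).
\]
Since $Q_I(t)\le\prod_{k=1}^n(1+\beta_k^2t^2)$, Lemma \ref{l:major} gives $X\le2\sum_k\beta_k$.

(iii) Take the same $P$. At most $d$ of the numbers $s_k(I)$ are nonzero, so the inequality of arithmetic and geometric means gives $Q_I(t)\le(1+t^2\tau_2^2/d)^d$. Now apply Lemma \ref{l:major} with $d$ numbers $\beta_k$, all equal to $\tau_2/\sqrt d$.
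\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{l:mult}]
Let
\[
\omega(z)=-\cos\Bigl(\pi\sqrt{1+\tfrac34z^2}\Bigr).
\]
This function is entire because the cosine is even. It satisfies
\[
\omega(0)=1,\qquad \omega(\pm i)=0,\qquad |\omega|\le1\text{ on }\R,\qquad |\omega(z)|\le\exp\Bigl(\pi+\tfrac{\sqrt3\,\pi}{2}|z|\Bigr).
\]
Put $H(z)=G(z)\prod_k\omega(\sigma_kz)$. The poles of $G$ are simple and lie among the points $\pm i/\sigma_k$, so $H$ is entire. Since $G$ is bounded near infinity, $H$ has the stated type. Clearly $|H|\le|G|$ on $\R$, and $H'(0)=G'(0)$ because $G(0)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:quad}]
Set
\[
y=\frac{3}{4\rho},\qquad \Lambda=2\tau+\frac1y,\qquad t_j=\frac{\pi(j+1/2)}{\Lambda}\quad(j\in\Z).
\]
Then $\Lambda y\ge5/2$. Also $\sigma_ky\le3/4$ for all $k$, so $G$ is analytic and bounded on the strip $|\im z|\le y$. Let $\cP_y(x)=\pi^{-1}y/(x^2+y^2)$ be the Poisson kernel.

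Integrate $G(z)/(z^2\cos\Lambda z)$ around the rectangle $|\re z|\le\pi N/\Lambda$, $|\im z|\le y$, and let the integer $N$ tend to infinity. The residue at $0$ is $G'(0)$, and the residue at $t_j$ has modulus $|G(t_j)|/(\Lambda t_j^2)$. On the vertical sides $|\cos\Lambda z|\ge1$, so their contribution tends to zero. On the horizontal sides $|\cos\Lambda z|\ge\sinh\Lambda y$. Since $G$ is odd, we obtain
\begin{equation}\label{residue}
|G'(0)|\le\sum_{j\in\Z}\frac{|G(t_j)|}{\Lambda t_j^2}+\frac1{y\sinh\Lambda y}\int_\R|G(x+iy)|\,\cP_y(x)\,\dd x .
\end{equation}

To bring the last integral back to the real line, consider the Blaschke product
\[
\Theta(z)=\prod_k\frac{1+i\sigma_kz}{1-i\sigma_kz}.
\]
The function $\Theta G$ is bounded and analytic in the closed upper half-plane, and $|\Theta|=1$ on $\R$. Hence $|(\Theta G)(x+iy)|\le(\cP_y*|G|)(x)$. Moreover,
\[
|\Theta(x+iy)|^2=\prod_k\frac{(1-\sigma_ky)^2+\sigma_k^2x^2}{(1+\sigma_ky)^2+\sigma_k^2x^2}\ge\prod_k\Bigl(\frac{1-\sigma_ky}{1+\sigma_ky}\Bigr)^2 .
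\]
The function $u^{-3}\bigl(\log\frac{1+u}{1-u}-2u\bigr)$ has nonnegative Taylor coefficients, so it increases on $(0,1)$. Comparing with its value at $3/4$ gives
\[
\log\frac{1+u}{1-u}\le2u+\Bigl(\frac{4u}3\Bigr)^3\Bigl(\log7-\frac32\Bigr),\qquad 0\le u\le\frac34 .
\]
Take $u=\sigma_ky$, so that $4u/3=\sigma_k/\rho$, and sum over $k$. The result is
\[
|\Theta(x+iy)|^{-1}\le7e^{-3/2}e^{2\tau y}=7e^{-5/2}e^{\Lambda y}.
\]
The function $e^v/\sinh v$ decreases for $v>0$, and $\sinh(5/2)>6$. Therefore
\[
\frac{|G(x+iy)|}{\sinh\Lambda y}\le\frac{7}{\sinh(5/2)}\,(\cP_y*|G|)(x)\le\frac76\,(\cP_y*|G|)(x).
\]
Insert this in \eqref{residue} and use $\cP_y*\cP_y=\cP_{2y}$. We get $|G'(0)|\le\int|G|\,\dd\nu$ with
\[
\nu=\sum_{j\in\Z}\frac{\delta_{t_j}}{\Lambda t_j^2}+\frac7{6y}\,\cP_{2y}(t)\,\dd t .
\]
Finally, $\sum_{j\in\Z}(j+1/2)^{-2}=\pi^2$, so
\[
\nu(\R)=\Lambda+\frac7{6y}=2\tau+\frac{26}9\rho\le2\tau+3\rho .\qedhere
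\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:major}]
The polynomial $E(z)=\prod_k(1-i\beta_kz)^2$ has no zeros in $\im z\ge0$, and $|P|\le|E|$ on $\R$. So the rational function $P/E$ has no pole in this half-plane or at infinity. By the maximum principle, $|P/E|\le1$ there.

For $|\zeta|<1$ the polynomial $q=E+\zeta P$ therefore has all its zeros $z_j$ in $\im z<0$. Since $q(0)=1$, we have $q'(0)=-\sum_j1/z_j$, and so $\im q'(0)\le0$. But $q'(0)=-2i\sum_k\beta_k+\zeta P'(0)$. Hence $\im(\zeta P'(0))\le2\sum_k\beta_k$, and it remains to take the supremum over $\zeta$.
\end{proof}

\section{Sharpness of the estimates}

The example lives on a single chain of dyadic intervals. Each step down the chain multiplies the vector $x_I$ by a fixed matrix $R$, and transforms $\bW(I)$, as well as a majorant of $M(I)$, by $Y\mapsto RYR^*$. The matrix $R$ will be far from normal.

\subsection{The matrices}

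\begin{lm}\label{l:matrix}
Let $\beta_1>\dots>\beta_d>0$, $D=\diag(\beta_1,\dots,\beta_d)$ and $\varepsilon>0$. There are $h>0$, an invertible real $d\times d$ matrix $R$, and vectors $v,w,\xi\in\R^d$ with $v\ne0$, such that
\begin{equation}\label{stein}
\I-RR^*=2h\,vv^*,\qquad D^2-RD^2R^*=2h\,ww^*,\qquad \xi-R\xi=2h\,v,
\end{equation}
and $|\La\xi,w\Ra|>2\sum_k\beta_k-\varepsilon$.
\end{lm}

\begin{proof}
Let $u=(1,\dots,1)^T$, and let $\Gamma$ be the matrix with entries $\Gamma_{jk}=\beta_j/(\beta_j+\beta_k)$. Comparing entries, we see that
\begin{equation}\label{lyap}
\Gamma+\Gamma^*=uu^*,\qquad \Gamma D^2+D^2\Gamma^*=(Du)(Du)^* .
\end{equation}
The $\beta_k$ are distinct, so we can define $\xi\in\R^d$ by the partial fraction expansion
\[
\frac1z\prod_{k=1}^d\frac{\beta_k-z}{\beta_k+z}=\frac1z-\sum_{k=1}^d\frac{\xi_k}{z+\beta_k}.
\]
Setting $z=\beta_j$, $1\le j\le d$, gives $\Gamma\xi=u$. Comparing the coefficients of $z^{-2}$ at infinity gives
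\begin{equation}\label{twice}
\La\xi,Du\Ra=\sum_k\beta_k\xi_k=(-1)^{d+1}\,2\sum_k\beta_k .
\end{equation}

For $0<h<\|\Gamma\|^{-1}$ put
\[
L=(\I+h\Gamma)^{-1},\qquad R=L(\I-h\Gamma),\qquad v=Lu,\qquad w=LDu .
\]
Then $R$ is invertible, $v\neq0$, and $\I-R=2hL\Gamma$. For any matrix $Y$,
\[
Y-RYR^*=2h\,L(\Gamma Y+Y\Gamma^*)L^* .
\]
So \eqref{stein} follows from \eqref{lyap} and $\Gamma\xi=u$. The vector $\xi$ does not depend on $h$, and $w\to Du$ as $h\to0$. By \eqref{twice}, any sufficiently small $h$ has the required property.
\end{proof}

To check the testing conditions we use a simple observation. Let $D=\diag(\beta_k)$ with $\beta_k\ge0$ nonincreasing, in finite or infinite dimension, and let $S$ be a bounded operator. Then
\begin{equation}\label{compare}
\bW(I)=SS^*\quad\text{and}\quad M(I)\le SD^2S^*\qquad\Longrightarrow\qquad s_k(I)\le\beta_k\ \text{ for all }k.
\end{equation}
Indeed, every $k$-dimensional subspace contains a vector $e\ne0$ for which the first $k-1$ coordinates of $S^*e$ vanish. For this vector,
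\[
\La M(I)e,e\Ra\le\|DS^*e\|^2\le\beta_k^2\La\bW(I)e,e\Ra .
\]

\subsection{The weights}

\begin{proof}[Proof of Theorem \ref{t:sharp}(i)]
After decreasing the $\beta_k$ slightly and adjusting $\varepsilon$, we may assume that they are distinct. Take $h,R,v,w,\xi$ from Lemma \ref{l:matrix}, and let $N$ be a large integer. Write
\[
I_n=[0,2^{-n}),\qquad J_n=I_n\setminus I_{n+1},\qquad v_n=R^nv .
\]
Let $W$ and $f$ vanish outside $[0,1)$. On $[0,1)$ define them by
\begin{align*}
W&=\frac{2h}{|J_n|}\,v_nv_n^*, & f&=\frac{v_n}{\|v_n\|^2} &&\text{on }J_n,\quad 0\le n<N,\\
W&=\frac1{|I_N|}\,R^N(R^*)^N, & f&=(R^*)^{-N}\xi &&\text{on }I_N .
\end{align*}
Put $\dd\bW=W\dd x$. By \eqref{stein}, for $0\le n<N$,
\begin{align*}
\bW(J_n)&=2h\,v_nv_n^*=R^n(R^*)^n-R^{n+1}(R^*)^{n+1},\\
\int_{J_n}Wf\,\dd x&=2h\,v_n=R^n\xi-R^{n+1}\xi ,
\end{align*}
and $\int_{J_n}\La Wf,f\Ra\,\dd x=2h$. Adding the contribution of $I_N$, we obtain for $0\le n\le N$
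\begin{equation}\label{chain}
\bW(I_n)=R^n(R^*)^n,\qquad \int_{I_n}Wf\,\dd x=R^n\xi,\qquad \|f\|_{L^2(\bW)}^2=2hN+\|\xi\|^2 .
\end{equation}

For $0\le n<N$ let
\[
A_{I_n}=a_na_n^*,\qquad a_n=\sqrt{2h}\,(R^*)^{-n}w ,
\]
and let $A_I=0$ for all other dyadic intervals. Then $\bW(I_n)a_n=\sqrt{2h}\,R^nw$. By the second identity in \eqref{stein}, the sum defining $M(I_n)$ telescopes:
\begin{equation}\label{Mchain}
M(I_n)=\sum_{m=n}^{N-1}R^m(D^2-RD^2R^*)(R^*)^m\le R^nD^2(R^*)^n,\qquad 0\le n<N .
\end{equation}
So \eqref{compare} with $S=R^n$ gives $s_k(I_n)\le\beta_k$. If $I\supset I_0$, then $\bW(I)=\bW(I_0)$ and $M(I)=M(I_0)$. For all remaining dyadic intervals $M(I)=0$. Hence $s_k(I)\le\beta_k$ for every $I\in\cD$.

On the other hand, by \eqref{chain},
\[
\Bigl\|A_{I_n}^{1/2}\int_{I_n}Wf\,\dd x\Bigr\|^2=|\La R^n\xi,a_n\Ra|^2=2h\,|\La\xi,w\Ra|^2,\qquad 0\le n<N .
\]
Therefore
\[
A\ge\frac{2hN}{2hN+\|\xi\|^2}\,|\La\xi,w\Ra|^2 .
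\]
For large $N$ this gives $\sqrt A>2\sum_k\beta_k-\varepsilon$.
\end{proof}

\begin{rem*}
The degeneracy of $W$ is not essential, as the regularization from \cite{CT} shows. Replace $W$ by $W_\alpha=W+\alpha\I$, and replace $a_n$ by $\bW_\alpha(I_n)^{-1}\bW(I_n)a_n$. The matrices $M(I)$ do not change, so no $s_k(I)$ increases. For our function $f$, both sides of \eqref{emb} are continuous at $\alpha=0$. Thus the constants remain sharp for weights such that both $W$ and $W^{-1}$ are bounded.
\end{rem*}

\begin{proof}[Proof of Theorem \ref{t:sharp}(ii)]
Let $D=\diag(\beta_k)$ act on $\ell^2$, and let $\Pi_j$ be the projection onto the first $j$ coordinates. For each $j\ge1$ take the example constructed above for $\beta_1,\dots,\beta_j$ and $\varepsilon=1$. Regard it as acting on the range of $\Pi_j$, and translate it to $[j,j+1)$. Let $W$ and $A_I$ be zero wherever this does not define them. The resulting weight is locally bounded.

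Testing \eqref{emb} on functions supported in $[j,j+1)$ gives $\sqrt A\ge2\sum_{k\le j}\beta_k-1$ for every $j$. So $A=\infty$.

A dyadic interval of length at most $1$ meets at most one of the examples, so $s_k(I)\le\beta_k$ for such intervals. By \eqref{chain} and \eqref{Mchain} with $n=0$,
\[
\bW([j,j+1))=\Pi_j,\qquad M([j,j+1))\le D^2\Pi_j .
\]
For a longer dyadic interval $I$, the operator $\bW(I)$ is therefore a finite sum of projections $\Pi_j$. It commutes with $D$, and $M(I)\le D^2\bW(I)$. Now \eqref{compare} with $S=\bW(I)^{1/2}$ gives $s_k(I)\le\beta_k$.
\end{proof}

\section{Verifying the properties of \texorpdfstring{$\cB_t$}{Bt}}\label{s:verify}

For invertible weights, inequalities \eqref{range} and \eqref{key} are proved in \cite{CT}. For completeness we give a short argument that also covers singular $\bW(I)$.

\begin{lm}\label{l:var}
Let $U\ge0$ be a matrix and let $x$ belong to its range. Then
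\[
\La U^{-1}x,x\Ra=\max_e\bigl(2\re\La x,e\Ra-\La Ue,e\Ra\bigr),
\]
and the maximum is attained at $e=U^{-1}x$.
\end{lm}

\begin{proof}
Let $e_0=U^{-1}x$, so that $Ue_0=x$. The expression being maximized equals $\La U^{-1}x,x\Ra-\La U(e-e_0),e-e_0\Ra$.
\end{proof}

\begin{proof}[Proof of \eqref{range}]
Clearly $\cB_t(I)\ge0$. Fix a vector $e$ and put $r=\La\bW(I)e,e\Ra^{1/2}$. By \eqref{CS} and $U_t(I)\ge\bW(I)$,
\[
2\re\La x_I,e\Ra-\La U_t(I)e,e\Ra\le2r\|f\1_I\|_{L^2(\bW)}-r^2\le\|f\1_I\|_{L^2(\bW)}^2 .
\]
The upper bound now follows from Lemma \ref{l:var}.
\end{proof}

\begin{proof}[Proof of \eqref{key}]
By countable additivity and the definition of $M(I)$,
\[
\sum_{I'\in\ch(I)}x_{I'}=x_I,\qquad \sum_{I'\in\ch(I)}U_t(I')=U_t(I)-t^2\,\bW(I)a_Ia_I^*\bW(I).
\]
Apply Lemma \ref{l:var} to every child of $I$ with the same vector $e=U_t(I)^{-1}x_I$, and add the inequalities:
\begin{align*}
\sum_{I'\in\ch(I)}\cB_t(I')&\ge2\re\La x_I,e\Ra-\La U_t(I)e,e\Ra+t^2|\La\bW(I)e,a_I\Ra|^2\\
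&=\cB_t(I)+|G_I(t)|^2 .\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCTW} K.~Bickel, A.~Culiuc, S.~Treil and B.~D.~Wick, \emph{Two weight estimates with matrix measures for well localized operators}, arXiv:1611.06667.

\bibitem{BW} K.~Bickel and B.~D.~Wick, \emph{Well-localized operators on matrix weighted $L^2$ spaces}, arXiv:1407.3819.

\bibitem{Boas} R.~P.~Boas, \emph{Entire functions}, Academic Press, New York, 1954.

\bibitem{dB} N.~G.~de Bruijn, \emph{Inequalities concerning polynomials in the complex domain}, Indag. Math. \textbf{9} (1947), 591--598.

\bibitem{CT} A.~Culiuc and S.~Treil, \emph{The Carleson embedding theorem with matrix weights}, Int. Math. Res. Not. (2019), 3301--3312; arXiv:1508.01716.

\bibitem{DPS} K.~Domelevo, S.~Petermichl and K.~A.~\v{S}kreb, \emph{Failure of the matrix weighted bilinear Carleson embedding theorem}, arXiv:1906.08715.

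\bibitem{Enns} D.~F.~Enns, \emph{Model reduction with balanced realizations: an error bound and a frequency weighted generalization}, Proc. 23rd IEEE Conference on Decision and Control, 1984, 127--132.

\bibitem{Glover} K.~Glover, \emph{All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds}, Internat. J. Control \textbf{39} (1984), 1115--1193.

\bibitem{IKP} J.~Isralowitz, H.-K.~Kwon and S.~Pott, \emph{Matrix weighted norm inequalities for commutators and paraproducts with matrix symbols}, arXiv:1507.04032.

\bibitem{KMR} D.~Kraus, A.~Moucha and O.~Roth, \emph{A sharp Bernstein-type inequality and application to the Carleson embedding theorem with matrix weights}, Anal. Math. Phys. \textbf{12} (2022), Paper No.~40; arXiv:2110.10730.

\bibitem{NPST} F.~Nazarov, S.~Petermichl, K.~A.~\v{S}kreb and S.~Treil, \emph{The matrix-weighted dyadic convex body maximal operator is not bounded}, arXiv:2201.10337.

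\bibitem{NPTV} F.~Nazarov, G.~Pisier, S.~Treil and A.~Volberg, \emph{Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts}, J. Reine Angew. Math. \textbf{542} (2002), 147--171.

\bibitem{Ober} R.~J.~Ober, \emph{Balanced realizations: canonical form, parametrization, model reduction}, Internat. J. Control \textbf{46} (1987), 643--670.

\bibitem{PPR} S.~Petermichl, S.~Pott and M.~C.~Reguera, \emph{A matrix weighted bilinear Carleson lemma and maximal function}, arXiv:1811.05838.

\bibitem{TV} S.~Treil and A.~Volberg, \emph{Wavelets and the angle between past and future}, J. Funct. Anal. \textbf{143} (1997), 269--308.

\end{thebibliography}

\end{document}
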